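\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\cN}{\mathcal{N}}

\title{Associahedra for Complex Reflection Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a cluster complex for the complex reflection group $G(r,r,n)$. It is the flag boundary complex of a simplicial polytope, its facets correspond explicitly to the noncrossing partitions of the group, and it satisfies Chapoton's identity between the $F$-triangle and the $M$-triangle. Generalized associahedra thus exist for every infinite family of well-generated reflection groups. We also show that they do not exist for all well-generated groups: no simplicial sphere satisfies Chapoton's identity for $G_{27}$.
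\end{abstract}

\maketitle

\section{Introduction}

A finite real reflection group $W$ of rank $n$ gives rise to two objects counted by its Catalan number. One is the lattice $\NC(W)$ of noncrossing partitions. The other is the cluster complex $\Delta(W)$ of Fomin and Zelevinsky \cite{FZ}, a flag simplicial sphere that bounds a polytope \cite{CFZ,HLT}; the dual polytope is the generalized associahedron. One facet of $\Delta(W)$ is distinguished. Its vertices are called \emph{negative}, and all other vertices are called \emph{positive}.

The two objects share much more than a cardinality. If $\Delta$ is an $(n-1)$-dimensional complex with a distinguished facet, and $F^+$ and $F^-$ are the positive and negative parts of a face $F$, set
\[
\mathsf F_\Delta(x,y)=\sum_{F\in\Delta}(x+y)^{|F^+|}\,y^{|F^-|}\,(1-y)^{n-|F|}.
\]
This polynomial is equivalent to the \emph{$F$-triangle}, the array of numbers $f_{k,l}$ of faces with $k$ positive and $l$ negative vertices. If $L$ is a graded lattice with rank function $\ell$ and M\"obius function $\mu$, its \emph{$M$-triangle} is recorded by
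\[
\mathsf M_L(x,y)=\sum_{u\le v}\mu(u,v)\,(-x)^{\ell(v)-\ell(u)}\,y^{\ell(u)}.
\]
Chapoton conjectured \cite{Cha}, and Athanasiadis proved \cite{Ath}, that $\Delta=\Delta(W)$ satisfies
\begin{equation}\label{eq:FM}
\mathsf F_\Delta(x,y)=\mathsf M_{\NC(W)}(x,y).
\end{equation}
At $x=0$, this says that the $h$-vector of $\Delta$ lists the rank sizes of $\NC(W)$, the Narayana numbers. At $y=0$, it says that the positive faces are counted by the M\"obius function.

Bessis and Corran \cite{BC} and Bessis \cite{Bes} extended $\NC(W)$ to the well-generated complex reflection groups, and the Catalan numerology extends with it. The cluster complex, which is defined by means of a root system, has not followed. The problem of carrying it over to complex groups has been open since then; see \cite{Arm,STW} for accounts of the subject. For a Shephard group, such as $G(r,1,n)$, the lattice $\NC(W)$ is that of a real group \cite{Bes}, so a real cluster complex will serve. The irreducible well-generated groups that are neither real nor Shephard are
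\[
G(r,r,n)\ \ (r,n\ge3),\qquad G_{24},\quad G_{27},\quad G_{29},\quad G_{33},\quad G_{34},
\]
and we know of no earlier construction for any of them.

In this paper, we solve the problem for the family $G(r,r,n)$. This group is a finite quotient of the affine symmetric group, whose cluster complex is an infinite complex of arcs in an annulus. We keep only the arcs of bounded winding, with the bound determined by $r$, and we close up what remains with a single new vertex. The result is a complex $\Sigma^r_n$, given by four compatibility rules in Definition~\ref{def:complex}.

Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $r\ge2$, $n\ge2$, and $W=G(r,r,n)$.
\begin{enumerate}[label=(\roman*)]
\item The flag complex $\Sigma^r_n$ is the boundary of a simplicial $n$-polytope.
\item There is an explicit bijection
\[
\{\text{facets of }\Sigma^r_n\}\longleftrightarrow\NC(W).
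\]
\item The complex $\Sigma^r_n$ satisfies Chapoton's identity \eqref{eq:FM}.
\end{enumerate}
\end{theorem}

\begin{remark}
Two further features of the real case survive. The bijection carries the rank of a noncrossing partition to the number of descents of a facet in a shelling. Also, the dual polytope has facets that are products of classical associahedra with smaller members of the same family, matching the lower intervals of $\NC(W)$. Both are proved in Section~\ref{sec:proof}.
\end{remark}

One might now expect a complex for every well-generated group. There is none.

\begin{theorem}\label{thm:27}
No simplicial $2$-sphere with a distinguished facet satisfies \eqref{eq:FM} for $W=G_{27}$.
\end{theorem}

The two smallest ranks show what the construction looks like.

\begin{example}
For $n=2$, the group is dihedral of order $2r$. The complex $\Sigma^r_2$ is the cycle with vertices $1,2,\dots,r+1,\infty$ and negative edge $\{r,r+1\}$. This $(r+2)$-gon is the usual cluster complex of a dihedral group.
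\end{example}

\begin{example}
For $r=n=3$, the polytope dual to $\Sigma^3_3$ is bounded by eight pentagons, two quadrilaterals, and one hexagon. Its $18$ vertices correspond to the $18$ noncrossing partitions of $G(3,3,3)$, whose rank sizes are $1,8,8,1$. The $F$-triangle is
\[
\sum f_{k,l}x^ky^l=1+8x+3y+16x^2+8xy+3y^2+9x^3+5x^2y+3xy^2+y^3.
\]
In particular, there are $9$ positive facets, and the M\"obius number of the lattice is $-9$.
\end{example}

\subsection*{Related work and open questions}
The arc model for affine type $A$ is due to Fomin, Shapiro, and Thurston \cite{FST}, and our extra vertex resembles the imaginary root in the affine cluster complexes of Reading and Stella \cite{RS}. On the lattice side we rely on the planar model of Bessis and Corran \cite{BC}. For $r=2$, that model and its chain enumeration are due to Athanasiadis and Reiner \cite{AR}.

We do not treat $G_{24}$, $G_{29}$, $G_{33}$, or $G_{34}$. We also do not claim that Theorem~\ref{thm:main} characterizes the complex. Indeed, $\Sigma^2_3$ has a vertex of degree six, so it differs from the Fomin--Zelevinsky complex of $G(2,2,3)$. Some departure from the real case is unavoidable, since for $r,n\ge3$ no sphere satisfying \eqref{eq:FM} can display a Coxeter diagram of the group around its negative facet (Proposition~\ref{prop:diagram}). It would be interesting to find a Fuss--Catalan version of $\Sigma^r_n$.

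\subsection*{Plan of the paper}
Section~\ref{sec:complex} defines $\Sigma^r_n$ and describes its faces, and Section~\ref{sec:polytope} realizes it as the boundary of a polytope. Sections~\ref{sec:faces} and~\ref{sec:NC}, which do not depend on Section~\ref{sec:polytope}, compute the two sides of \eqref{eq:FM}. Section~\ref{sec:proof} assembles the proof of Theorem~\ref{thm:main}, gives the two enhancements, and proves the negative results.

\section{The complex}\label{sec:complex}

Fix $r\ge2$ and $n\ge2$, and set $m=n-1$. We write $\bar j\in\Z_m$ for the residue of an integer $j$. An \emph{interval} is a nonempty proper subset of $\Z_m$ consisting of cyclically consecutive elements. A \emph{spoke} is an integer $j$ with $1\le j\le(r+1)m$.

\begin{definition}\label{def:complex}
The vertices of $\Sigma^r_n$ are the intervals, the spokes, and a symbol $\infty$. Its faces are the sets of pairwise compatible vertices, where:
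\begin{itemize}
\item two intervals are compatible if one contains the other, or if they are disjoint and not adjacent;
\item an interval $I$ and a spoke $j$ are compatible if $\bar j\notin I$;
\item two spokes $j$ and $j'$ are compatible if $|j-j'|\le m$;
\item $\infty$ is compatible with every interval, and with a spoke $j$ if $j\le m$ or $j>rm$.
\end{itemize}
The \emph{negative} vertices are the $n$ spokes $rm,rm+1,\dots,rm+m$.
\end{definition}

\begin{remark}
Picture an annulus with $m$ marked points on the outer boundary and one on the inner boundary. An interval $I$ is the arc that cuts off the outer points in $I$. A spoke $j$ joins the inner point to the outer point $\bar j$, and replacing $j$ by $j+m$ adds one turn. The first three rules say that arcs do not cross.
\end{remark}

Both faces and noncrossing partitions will be organized by nonempty subsets $U\subseteq\Z_m$. If $|U|=k$, the \emph{gaps} of $U$ are the $k$ distances $g_1,\dots,g_k$ from each element of $U$ to the next; they sum to $m$. A gap $g$ encloses a \emph{run} of $g-1$ elements of $\Z_m\setminus U$, which may be empty.

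Write a face as $\cN\sqcup G$, where $\cN$ is its set of intervals. The maximal members of $\cN$ are disjoint and not adjacent. Therefore $U=\Z_m\setminus\bigcup\cN$ is nonempty, and these maximal members are exactly its nonempty runs. This gives the following description.

\begin{lemma}\label{lem:faces}
A face of $\Sigma^r_n$ is the same as the following data:
\begin{enumerate}[label=(\alph*)]
\item a nonempty set $U\subseteq\Z_m$, say of size $k$;
\item for each nonempty run of $U$, a compatible family of subintervals of the run that contains the run itself;
\item a set $G$ which, in terms of the increasing list of the $(r+1)k$ spokes with residue in $U$, is contained in $k+1$ consecutive entries, or in the first $k$ entries together with $\infty$, or in the last $k$ entries together with $\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Only (c) remains to be explained. Two entries of the list differ by at most $m$ exactly when their positions differ by at most $k$. The entries compatible with $\infty$ are the first $k$ and the last $k$. Since $r\ge2$, none of the first $k$ is compatible with any of the last $k$.
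\end{proof}

In (b), every interval of the family contains an element that lies in no smaller member. So a run of size $g-1$ carries at most $g-1$ intervals. The maximal families have exactly $g-1$, and they are binary trees: each interval has a unique such element, its \emph{root}, and the nonempty parts on either side of the root are its \emph{left} and \emph{right children}.

In (c), the maximal sets have $k+1$ elements. We index them by a \emph{position}. Position $j$, where $1\le j\le rm$ and $\bar j\in U$, refers to the entries from $j$ to $j+m$. Positions $-\infty$ and $+\infty$ refer to the first and last $k$ entries, respectively, together with $\infty$. Thus a facet consists of a set $U$, a binary tree on each nonempty run, and a position. It has $(m-k)+(k+1)=n$ vertices.

\section{Construction of the polytope}\label{sec:polytope}

We assume $m\ge2$, since $\Sigma^r_2$ is a polygon. We first realize a coarser complex and then subdivide it.

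\begin{definition}
Let $B$ be the complex whose faces are the sets $S\sqcup G$, where $S\subsetneq\Z_m$ and $G$ is a face of $\Sigma^r_n$ containing no interval and no spoke with residue in $S$.
\end{definition}

The facets of $B$ are given by a nonempty set $U=\Z_m\setminus S$ and a position, and they have $n$ vertices.

Fix $0<\varepsilon<1/(100m)$. Choose real numbers $\lambda_1<\dots<\lambda_{(r+1)m}$, with the first $m$ in $[-\varepsilon-\varepsilon^2,-\varepsilon]$ and the last $m$ in $[\varepsilon,\varepsilon+\varepsilon^2]$. Set
\[
\psi_j(t)=1-2\lambda_jt+\lambda_j^2,\qquad \rho_i(t)=\min_{\bar j=i}\psi_j(t)\quad(i\in\Z_m).
\]
Call a spoke $j$ \emph{active} at $t$ if $\psi_j(t)=\rho_{\bar j}(t)$. Finally, let $t_j=(\lambda_j+\lambda_{j+m})/2$ for $1\le j\le rm$.

\begin{lemma}\label{lem:active}
The following statements hold.
\begin{enumerate}[label=(\roman*)]
\item Spokes that are active at the same $t$ differ by at most $m$. The spokes $j,\dots,j+m$ are all active at $t_j$.
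\item For $t\le-2\varepsilon$ the active spokes are the first $m$, and for $t\ge2\varepsilon$ they are the last $m$.
\item If $|t|\le2\varepsilon$, then $|\psi_j(t)-1|\le12\varepsilon^2$ for all $j$. If $|t|\ge1/\varepsilon$, then $\rho_i(t)<0$ for all $i$.
\item If $|t|\le1/\varepsilon$, then $|\rho_i(t)-\rho_{i'}(t)|\le3\varepsilon$ for all $i,i'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $t_j=-\infty$ for $j\le0$ and $t_j=+\infty$ for $j>rm$. Since $\psi_j(t)=1-t^2+(t-\lambda_j)^2$, the spoke $j$ is active exactly when $t_{j-m}\le t\le t_j$. We have
\[
-2\varepsilon<t_1<\dots<t_{rm}<2\varepsilon,
\]
which gives (i) and (ii). The first half of (iii) holds because $|\lambda_j|<2\varepsilon$. For the second half, (ii) gives $\rho_i(t)\le1-2+4\varepsilon^2$. Statement (iv) follows from (iii) when $|t|\le2\varepsilon$. Otherwise, two active spokes satisfy $|\lambda_j-\lambda_{j'}|\le\varepsilon^2$ by (ii), so
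\[
|\psi_j(t)-\psi_{j'}(t)|\le\varepsilon^2(2|t|+4\varepsilon)\le3\varepsilon.\qedhere
\]
\end{proof}

Let $Q$ be the set of points $(q,t,u)\in\R^{\Z_m}\times\R\times\R$ satisfying $\sum_iq_i=\frac12$ and
\[
q_i\ge0\ \ (i\in\Z_m),\qquad u+q_{\bar j}\le\psi_j(t)\ \ (j\text{ a spoke}),\qquad u\ge0.
\]
We label these inequalities by the vertices $i$, $j$, and $\infty$ of $B$. By Lemma~\ref{lem:active}(iii), we have $|t|<1/\varepsilon$ on $Q$, so $Q$ is bounded. All of the inequalities are strict when $q$ is constant, $t=0$, and $u=\frac14$. Hence $Q$ is a polytope of dimension $n$.

\begin{lemma}\label{lem:B}
The polytope $Q$ is simple, and $B$ is the boundary complex of its dual.
\end{lemma}
\begin{proof}
We first show that the inequalities tight at a point of $Q$ form a face of $B$. The set $S=\{i:q_i=0\}$ is proper. A tight spoke $j$ is active, so tight spokes are pairwise compatible. Moreover, if $j$ is tight, then for every $i$,
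\[
q_i-q_{\bar j}\le\rho_i(t)-\rho_{\bar j}(t)\le3\varepsilon.
\]
Some $q_i$ is at least $1/(2m)$, so $\bar j\notin S$. If $u=0$ as well, then $\psi_j(t)=q_{\bar j}\le\frac12$. This forces $|t|>2\varepsilon$, so $j$ is compatible with $\infty$.

Conversely, let $U\subseteq\Z_m$ have size $k\ge1$. For $|t|\le1/\varepsilon$, define
\[
u(t)=\frac1k\Big(\sum_{i\in U}\rho_i(t)-\frac12\Big),\qquad
q_i(t)=\begin{cases}\rho_i(t)-u(t)&i\in U,\\0&i\notin U.\end{cases}
\]
For every $i\in\Z_m$ we have $\rho_i(t)-u(t)\ge\frac1{2k}-3\varepsilon>0$. Therefore $(q(t),t,u(t))\in Q$ whenever $u(t)\ge0$. At such a point, every $i\notin U$ is tight, and so is every active spoke with residue in $U$.

By Lemma~\ref{lem:active}(iii), the continuous function $u$ is positive on $[-2\varepsilon,2\varepsilon]$ and negative at $\pm1/\varepsilon$. Taking $t=t_j$ realizes the facet of $B$ with position $j$. Taking a zero of $u$ on either side of $[-2\varepsilon,2\varepsilon]$ realizes the positions $\pm\infty$.

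So a set of inequalities is simultaneously tight somewhere on $Q$ if and only if it is a face of $B$. Since faces of $B$ have at most $n$ elements, exactly $n$ inequalities are tight at each vertex of $Q$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:polytope}
The complex $\Sigma^r_n$ is the boundary of a simplicial $n$-polytope.
\end{proposition}
\begin{proof}
The subcomplex of $B$ induced on $\Z_m$ is the boundary of a simplex. We use the standard construction of the cyclohedron \cite{CD}, \cite[Section 7]{Pos}. It says that stellar subdivision of this boundary at the intervals of size at least two, in order of decreasing size, produces the complex of compatible families $\cN$ of intervals. The face $\cN$ lies in the original face $S$ exactly when $\bigcup\cN\subseteq S$.

Perform the same subdivisions in $B$. Each simplex $S\sqcup G$ is replaced by the join of the subdivided $S$ with $G$. The resulting faces are the sets $\cN\sqcup G$ with $(\bigcup\cN)\sqcup G\in B$, which are the faces of $\Sigma^r_n$. A stellar subdivision is dual to truncating a face of a simple polytope, so it preserves polytopality, and Lemma~\ref{lem:B} completes the proof.
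\end{proof}

\section{Combinatorics of the faces}\label{sec:faces}

We now fix $r$, let $m$ vary, and compute the left side of \eqref{eq:FM}. All series have coefficients in $\mathbb Q[x,y]$.

\begin{notation}\label{not:series}
Put $X=x+y$, $Z=1-y$, and $s=1+x$, so that $X+Z=s$. Define a power series $\tau=z+\cdots$ by
\begin{equation}\label{eq:tau}
z=\frac{\tau(1-x\tau)}{(1+\tau)(1+y\tau)},
\end{equation}
and set
\[
\alpha=\frac{\tau}{1+\tau},\qquad\beta=\frac{\tau}{1+y\tau},\qquad\gamma=\frac{\tau}{1-x\tau},\qquad D=1-\alpha-y\beta-x\gamma.
\]
Let $\theta=z\,\frac{d}{dz}$. Logarithmic differentiation of \eqref{eq:tau} gives $\theta=D^{-1}\tau\frac{d}{d\tau}$. Finally, set
\[
\mathcal G=\frac{rXs\,\gamma(1+x\gamma)+\alpha+y^2\beta-x^2\gamma}{D}.
\]
\end{notation}

Sums over subsets of $\Z_m$ are handled as follows. Let $\eta=\sum_{g\ge1}\eta_gz^g$, and give a set $U$ the weight $\eta_U=\eta_{g_1}\cdots\eta_{g_k}$. Sets containing $0$ correspond to compositions of $m$, and the weight is invariant under rotation. Hence
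\begin{equation}\label{eq:cyclic}
\sum_{m\ge1}z^m\sum_{\substack{0\in U\subseteq\Z_m\\|U|=k}}\eta_U=\eta^k,\qquad
\sum_{m\ge1}z^m\sum_{\substack{U\subseteq\Z_m\\|U|=k}}\eta_U=\frac{\theta(\eta^k)}{k}=\frac{\theta\eta}{\eta}\,\eta^k.
\end{equation}

\begin{proposition}\label{prop:F}
We have $\sum_{m\ge1}\mathsf F_{\Sigma^r_{m+1}}(x,y)\,z^m=\mathcal G$.
\end{proposition}
\begin{proof}
We use Lemma~\ref{lem:faces}, distributing the powers of $Z$ according to $n=(k+1)+\sum(g_i-1)$.

A gap $g\ge2$ contributes $\omega_g=\sum X^{|\cN'|}Z^{g-1-|\cN'|}$, summed over the families $\cN'$ of Lemma~\ref{lem:faces}(b), and a gap $1$ contributes $\omega_1=1$. Removing the run itself from $\cN'$ uncovers at least one element, and so splits the gap into $e\ge2$ smaller gaps. Thus $\omega=\sum\omega_gz^g$ satisfies
\[
\omega=z+X\sum_{e\ge2}Z^{e-2}\omega^e,\qquad\text{that is,}\qquad z=\omega\,\frac{1-s\omega}{1-Z\omega}.
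\]
Comparison with \eqref{eq:tau} gives $\omega=\alpha$.

Next we sum $X^{|G^+|}y^{|G^-|}Z^{k+1-|G|}$ over the sets $G$ of Lemma~\ref{lem:faces}(c). Let $\delta=1$ if $0\in U$, and $\delta=0$ otherwise. The list of spokes has $rk-\delta\ge k$ positive entries followed by $k+\delta$ negative ones. An optional positive entry contributes a factor $X+Z=s$, and an optional negative entry contributes $y+Z=1$. There are three cases.
\begin{itemize}
\item The sets with no positive vertex contribute $Z^{1-\delta}=Z+\delta y$.
\item The sets containing a positive spoke but not $\infty$, sorted by their least element, contribute
\[
X\sum_{i=0}^{rk-\delta-1}s^{\min(i,k)}=X\Big(\frac{s^k-1}{x}+(rk-k-\delta)s^k\Big).
\]
\item The sets containing $\infty$ contribute $X(s^k+1-Z^k)$.
\end{itemize}
The total is $R_k+\delta R'_k$, where
\[
R_k=(Z+Xs^k)+X\frac{s^k-1}{x}+X(1-Z^k)+(r-1)Xks^k,\qquad R'_k=y-Xs^k.
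\]
Since $\theta\alpha/\alpha=1/(D(1+\tau))$, it follows from \eqref{eq:cyclic} that
\begin{equation}\label{eq:split}
D\sum_{m\ge1}\mathsf F_{\Sigma^r_{m+1}}z^m=\frac1{1+\tau}\sum_{k\ge1}R_k\alpha^k+D\sum_{k\ge1}R'_k\alpha^k.
\end{equation}

To evaluate this, we use the following sums over $k\ge1$:
\[
\sum\alpha^k=\tau,\quad\sum s^k\alpha^k=s\gamma,\quad\sum Z^k\alpha^k=Z\beta,\quad\sum ks^k\alpha^k=(1+\tau)s\gamma(1+x\gamma).
\]
We also use the identities
\[
s\alpha\gamma=\gamma-\alpha,\qquad X\beta\gamma=\gamma-\beta,\qquad D\tau=\alpha+\beta-\gamma.
\]
Taking the four summands of $R_k$ in order, the first term of \eqref{eq:split} is
\begin{multline*}
(s\alpha+Xx\gamma)+X\gamma+Xy\beta+(r-1)Xs\gamma(1+x\gamma)\\
=rXs\gamma(1+x\gamma)+s\alpha+Xy\beta-Xsx\gamma^2.
\end{multline*}
The second term is
\[
D(y\tau-Xs\gamma)=-x\alpha-xy\beta-x^2\gamma+Xsx\gamma^2.
\]
Their sum is $D\mathcal G$.
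\end{proof}

\section{Combinatorics of the noncrossing partitions}\label{sec:NC}

Let $W$ be well-generated of rank $n$, let $c$ be a Coxeter element, and let $\ell$ denote reflection length. Write $u\le v$ if $\ell(u)+\ell(u^{-1}v)=\ell(v)$. Then $\NC(W)$ is the interval $[1,c]$, graded by $\ell$. We write $\NC_j$ for the classical lattice of noncrossing partitions of $j$ points, which belongs to the symmetric group and has rank $j-1$.

Set $\chi_L(x)=\mathsf M_L(x,0)$; this is multiplicative on products of lattices. The map $u\mapsto u^{-1}c$ permutes $\NC(W)$, and left multiplication by $u^{-1}$ identifies $[u,c]$ with $[1,u^{-1}c]$. This gives the first of the identities
\begin{equation}\label{eq:M}
\mathsf M_{\NC(W)}(x,y)=\sum_{w\in\NC(W)}y^{n-\ell(w)}\chi_{[1,w]}(x),\qquad\mathsf M_{\NC(W)}(x,-x)=1.
\end{equation}
The second is the defining property of $\mu$.

\subsection{The planar model}
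Place $\Z_{rm}$ at the vertices of a regular polygon with center $o$. A partition of $\Z_{rm}\cup\{o\}$ is \emph{noncrossing} if its blocks have disjoint convex hulls.

\begin{theorem}[Bessis--Corran \cite{BC}; see \cite{AR} for $r=2$]\label{thm:BC}
The lattice $\NC(G(r,r,m+1))$ is isomorphic to the set, ordered by refinement, of noncrossing partitions of $\Z_{rm}\cup\{o\}$ whose restriction to $\Z_{rm}$ is invariant under $j\mapsto j+m$.
\end{theorem}

For $m=1$, this is the familiar dihedral lattice with $r$ atoms.

A block of the restriction is invariant exactly when its convex hull contains $o$. Any other block lies within $m$ consecutive points, since otherwise it would meet or cross its translate. Following \cite{BC}, we divide the partitions into three kinds. A partition is \emph{long} if $o$ is joined to an invariant block, \emph{asymmetric} if $o$ is joined to a block that is not invariant, and \emph{short} if $\{o\}$ is a block. A noncrossing partition of a linearly ordered set is \emph{irreducible} if its first and last points lie in the same block.

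\begin{lemma}\label{lem:kinds}
The three kinds of partition have the following descriptions, in which $U$ is a nonempty subset of $\Z_m$ and $k=|U|$.
\begin{enumerate}[label=(\roman*)]
\item A long partition is given by $U$ and a noncrossing partition of each run.
\item An asymmetric partition is given by the same data together with an element $j\in\Z_{rm}$ such that $\bar j\in U$.
\item A short partition is given by $U$ and, for each element of $U$, an irreducible partition of that element together with the run following it.
\end{enumerate}
The interval $[1,w]$ is the product of the lattices $\NC_{|A|}$ over the blocks $A$ in these data, times $\NC(G(r,r,k+1))$ in case (i) and times $\NC_{k+1}$ in case (ii). If there are $b$ such blocks, then $n-\ell(w)$ equals $b$ in case (i) and $b+1$ in cases (ii) and (iii).
\end{lemma}
\begin{proof}
In the first two cases, let $U$ be the set of residues of the points joined to $o$, and let $\widetilde U$ be its preimage in $\Z_{rm}$. The points joined to $o$ form all of $\widetilde U$ in case (i). In case (ii) they are $k$ consecutive elements of $\widetilde U$, and $j$ is the first of these. Every block outside $\widetilde U$ lies between consecutive elements of $\widetilde U$, because otherwise one of its translates would separate $o$ from a point joined to $o$.

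In case (iii), each block spans an arc of at most $m$ points, and these arcs are nested or disjoint. The maximal arcs tile $\Z_{rm}$ and carry irreducible partitions. Let $U$ be the set of residues of their first points.

In each case, arbitrary data extend periodically to a partition of the stated kind. A refinement of $w$ is chosen independently on each orbit of blocks, which gives the product decomposition; in case (ii), note that the $k+1$ points of the block of $o$ are in convex position. Adding the ranks of the factors gives $\ell(w)$.
\end{proof}

\subsection{The $M$-triangle}
We begin with the classical lattices. Put
\[
\phi_j=\chi_{\NC_j},\qquad\Phi(v)=\sum_{j\ge1}\phi_jv^j,\qquad N=1+\sum_{j\ge1}z^j\sum_{\pi\in\NC_j}\prod_{A\in\pi}y\,\phi_{|A|}.
\]

\begin{lemma}\label{lem:typeA}
Let $\nu=zN$. Then
\[
N=1+y\tau,\qquad\nu=\frac{\tau(1-x\tau)}{1+\tau},\qquad\Phi(\nu)=\tau.
\]
\end{lemma}
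\begin{proof}
Decomposing along the block of the first point gives $N=1+y\,\Phi(zN)$. By \eqref{eq:M}, the coefficient of $z^j$ in $N$ is $y\,\mathsf M_{\NC_j}$ for $j\ge1$. At $y=-x$, we therefore have $N=1-xt$ with $t=z/(1-z)$, and the functional equation becomes
\[
\Phi\Big(\frac{t(1-xt)}{1+t}\Big)=t.
\]
This determines $\Phi$, which does not involve $y$. For general $y$, put $t=\Phi(\nu)$. Then $\nu=t(1-xt)/(1+t)$ and $N=1+yt$. Comparing $z=\nu/N$ with \eqref{eq:tau} shows that $t=\tau$.
\end{proof}

\begin{proposition}\label{prop:M}
We have $\sum_{m\ge1}\mathsf M_{\NC(G(r,r,m+1))}(x,y)\,z^m=\mathcal G$.
\end{proposition}
\begin{proof}
Let $\Psi(v)=\sum_{k\ge1}\chi_{\NC(G(r,r,k+1))}v^k$. We evaluate the first formula of \eqref{eq:M} using Lemma~\ref{lem:kinds} and \eqref{eq:cyclic}.

For long and asymmetric partitions, the gaps are weighted by the coefficients of $\nu$. The long partitions contribute
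\[
\frac{\theta\nu}{\nu}\,\Psi(\nu)=\frac{H}{D},\qquad\text{where }H=(1-\alpha-x\gamma)\,\Psi\Big(\frac{\tau(1-x\tau)}{1+\tau}\Big).
\]
For asymmetric partitions there are $rk$ choices of $j$, so these contribute
\[
ry\sum_{k\ge1}\phi_{k+1}\,\theta(\nu^k)=ry\,\theta\Big(\frac{\Phi(\nu)}{\nu}\Big)=ry\,\theta\Big(\frac{1+\tau}{1-x\tau}\Big)=\frac{rys\,\gamma(1+x\gamma)}{D}.
\]
Every noncrossing partition of a linearly ordered set is uniquely a concatenation of irreducible ones, so the irreducible partitions have generating function $J=1-1/N$. Thus the short partitions contribute
\[
y\,\frac{\theta J}{1-J}=y\,\frac{\theta N}{N}=\frac{y^2\beta}{D}.
\]
Altogether,
\begin{equation}\label{eq:H}
D\sum_{m\ge1}\mathsf M_{\NC(G(r,r,m+1))}z^m=H+rys\,\gamma(1+x\gamma)+y^2\beta.
\end{equation}

As a series in $\tau$, the unknown $H$ does not involve $y$, so we can find it by setting $y=-x$. Then $z=\alpha$, $\beta=\gamma$, and $D=1-\alpha$. By the second formula of \eqref{eq:M}, the left side of \eqref{eq:H} becomes $Dz/(1-z)=\alpha$. Hence
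\[
H=\alpha+rxs\,\gamma(1+x\gamma)-x^2\gamma,
\]
and substituting this into \eqref{eq:H} gives $D\mathcal G$.
\end{proof}

\section{Proofs of the theorems and enhancements}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The complex is flag by definition, and part (i) is Proposition~\ref{prop:polytope}. Part (iii) follows from Propositions~\ref{prop:F} and~\ref{prop:M}.

For (ii), recall the classical bijection from binary trees on a run to noncrossing partitions of the run: join the root of each interval to the root of its right child. A facet is therefore given by a set $U$, a noncrossing partition of each run, and a position. We apply Lemma~\ref{lem:kinds} according to the position.
\begin{itemize}
\item At position $+\infty$, the data describe a long partition.
\item At a position $j$ with $1\le j\le rm$, they describe an asymmetric partition.
\item At position $-\infty$, add each element of $U$ to the block of the last point of the following run, or leave it as a singleton if that run is empty. This is a bijection onto the data describing a short partition.
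\end{itemize}
Every element of $\NC(W)$ arises exactly once.
\end{proof}

\begin{example}\label{ex:bijection}
Let $r=3$ and $n=5$, and take the facet with intervals $\{2,3\}$ and $\{3\}$ and spokes $4,5,8$. Here $U=\{0,1\}$ and the position is $4$. The corresponding partition of $\Z_{12}\cup\{o\}$ has rank $3$, and its blocks are
\[
\{0,1\},\ \{2,3\},\ \{4,5,o\},\ \{6,7\},\ \{8,9\},\ \{10,11\}.
\]
\end{example}

\subsection{Descents and rank}
Removing a vertex $v$ from a facet leaves a ridge that lies in exactly one other facet, called the \emph{flip} at $v$. Given an ordering of the facets, $v$ is a \emph{descent} if the flip at $v$ comes earlier.

\begin{proposition}
There is a shelling of $\Sigma^r_n$ in which the facet corresponding to $w$ has exactly $\ell(w)$ descents.
\end{proposition}
\begin{proof}
Order the facets first by position. Within a position, order them by increasing $k=|U|$, except at $-\infty$, where we use decreasing $k$. Next, order them by the total size of all right children, and break remaining ties arbitrarily. There are three types of flip.
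\begin{itemize}
\item The flip at a non-maximal interval is a tree rotation. Such an interval is a descent exactly when it is a right child.
\item The flip at a maximal interval adds its root to $U$ and keeps the position. Its inverse is the flip, when $k\ge2$, at a spoke whose residue occurs only once in the facet. At position $-\infty$ the interval is the descent, and at all other positions the spoke is.
\item The remaining flips change only the position. At position $j$, the flip at $j$ raises it and the flip at $j+m$ lowers it. The flip at $\infty$ raises position $-\infty$ and lowers position $+\infty$. When $k=1$, the flip at the only spoke exchanges the positions $\pm\infty$.
\end{itemize}
Let $p$ be the number of right children, which is the total rank of the partitions of the runs. The number of descents is $p+k+1$ at position $+\infty$, and $p+k$ at a finite position. At position $-\infty$, it is $p$ plus the number of nonempty runs. In each case this equals $\ell(w)$, by Lemma~\ref{lem:kinds}.

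To see that the order is a shelling, we use the counting argument of Kalai \cite{Kal}. Every face contains all descents of the first facet in which it lies. So the number of faces is at most $\sum_w2^{n-\ell(w)}$, with equality exactly when the order is a shelling. Equality holds because, by Theorem~\ref{thm:main}(iii), the $h$-polynomial is $\sum_wy^{\ell(w)}$.
\end{proof}

In Example~\ref{ex:bijection}, the three descents are $\{3\}$, $5$, and $8$.

\subsection{Product decompositions}
By Lemma~\ref{lem:kinds}, each interval $I\subset\Z_m$ determines a long partition of rank $n-1$, with $U=\Z_m\setminus I$ and with $I$ as a single block. Its lower interval is $\NC_{|I|}\times\NC(G(r,r,n-|I|))$. The other partitions of rank $n-1$ with $o$ not a singleton are asymmetric, with lower interval $\NC_n$. The same products occur among the links of $\Sigma^r_n$.

\begin{proposition}
In $\Sigma^r_n$, the link of an interval $I$ is the join $\Delta(A_{|I|-1})*\Sigma^r_{n-|I|}$. The link of a spoke $j$ with $m<j\le rm$ is $\Delta(A_{n-1})$.
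\end{proposition}
\begin{proof}
The proper subintervals of $I$ form $\Delta(A_{|I|-1})$, and they are compatible with all other vertices of the link. The map $I'\mapsto I'\setminus I$ identifies the remaining intervals of the link with the intervals of the cyclically ordered set $\Z_m\setminus I$. Renumbering the spokes as in Lemma~\ref{lem:faces}(c) then gives the rules defining $\Sigma^r_{n-|I|}$.

For the second statement, take a polygon with vertices $a,v_0,\dots,v_m,b$ in cyclic order. Send the interval of residues strictly between $j+p$ and $j+q$ to the diagonal $v_pv_q$. Send the spoke $j+p$ to $av_p$ for $1\le p\le m$, and the spoke $j-m+p$ to $v_pb$ for $0\le p<m$. This is a bijection from the vertices of the link to the diagonals, and two vertices are compatible exactly when their diagonals do not cross.
\end{proof}

\subsection{Obstructions}
We end with the two negative results.

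\begin{proof}[Proof of Theorem~\ref{thm:27}]
For an irreducible well-generated group with degrees $d_1\le\dots\le d_n=h$, the zeta polynomial of $\NC(W)$ is
\[
\prod_{i=1}^n\frac{d_i+(k-1)h}{d_i};
\]
see \cite{Cha,Bes}. Its values at $k=2$ and $k=-1$ are the cardinality and the M\"obius number. The degrees of $G_{27}$ are $6,12,30$, so these values are $42$ and $-36$. The lattice is self-dual of rank three, and hence has $20$ atoms. Since $\chi(-1)=0$, we obtain
\[
\chi_{\NC(G_{27})}(x)=1+20x+55x^2+36x^3.
\]
By \eqref{eq:FM} at $y=0$, the sphere would have $20$ positive vertices spanning $55$ edges. A simple planar graph on $20$ vertices has at most $54$ edges.
\end{proof}

In a sphere with negative vertices labeled $1,\dots,n$, let $m_{ij}$ be the number of positive vertices in the link of the face formed by all negative vertices other than $i$ and $j$. For a real cluster complex, $m_{ij}$ is the order of the product of the corresponding simple reflections. This is the feature that cannot be kept.

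\begin{proposition}\label{prop:diagram}
Let $r,n\ge3$, and let $\Delta$ be any sphere satisfying \eqref{eq:FM} for $W=G(r,r,n)$. Then $W$ is not generated by reflections $\sigma_1,\dots,\sigma_n$ such that $\sigma_i\sigma_j$ has order $m_{ij}$ for all $i\ne j$.
\end{proposition}
\begin{proof}
The sum $\sum_{i<j}m_{ij}=f_{1,n-2}$ is determined by \eqref{eq:FM}, so we may compute it in $\Sigma^r_n$. Omit the negative spokes $rm+p$ and $rm+q$, where $0\le p<q\le m$. The positive vertices of the link are:
\begin{itemize}
\item the intervals contained in $\{p,q\}$, if $0<p<q<m$;
\item $\{p\}$ and $rm-1$, together with $rm-2$ when $p=m-1$, if $0<p<q=m$;
\item $\{q\}$ and $\infty$, if $0=p<q<m$;
\item $\{0\}$, $rm-1$, and $\infty$, if $(p,q)=(0,m)$.
\end{itemize}
Exactly $m$ pairs give three vertices, and the others give two. Thus $\sum_{i<j}(m_{ij}-2)=n-1$.

Suppose that such generators exist. They are distinct, so $m_{ij}\ge2$. All reflections of $W$ have order two, so at most $n-1$ pairs of generators fail to commute, and the roots of the other pairs are orthogonal. The graph of non-orthogonal pairs is connected because $W$ is irreducible, so it is a tree. We can then rescale the roots, working outward along the tree, so that all of their Hermitian products are real. Their real span is preserved by $W$, so $W$ is a real reflection group and has an invariant of degree two. This is impossible, since its degrees are $r,2r,\dots,(n-1)r$ and $n$.
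\end{proof}

\begin{thebibliography}{99}

\bibitem{Arm} D.~Armstrong, \emph{Generalized noncrossing partitions and combinatorics of Coxeter groups}, Mem. Amer. Math. Soc. \textbf{202} (2009), no.~949.

\bibitem{Ath} C.~A. Athanasiadis, \emph{On some enumerative aspects of generalized associahedra}, European J. Combin. \textbf{28} (2007), 1208--1215.

\bibitem{AR} C.~A. Athanasiadis and V.~Reiner, \emph{Noncrossing partitions for the group $D_n$}, SIAM J. Discrete Math. \textbf{18} (2004), 397--417.

\bibitem{Bes} D.~Bessis, \emph{Finite complex reflection arrangements are $K(\pi,1)$}, Ann. of Math. (2) \textbf{181} (2015), 809--904.

\bibitem{BC} D.~Bessis and R.~Corran, \emph{Non-crossing partitions of type $(e,e,r)$}, Adv. Math. \textbf{202} (2006), 1--49.

\bibitem{CD} M.~Carr and S.~L. Devadoss, \emph{Coxeter complexes and graph-associahedra}, Topology Appl. \textbf{153} (2006), 2155--2168.

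\bibitem{Cha} F.~Chapoton, \emph{Enumerative properties of generalized associahedra}, S\'em. Lothar. Combin. \textbf{51} (2004), Art.~B51b.

\bibitem{CFZ} F.~Chapoton, S.~Fomin, and A.~Zelevinsky, \emph{Polytopal realizations of generalized associahedra}, Canad. Math. Bull. \textbf{45} (2002), 537--566.

\bibitem{FST} S.~Fomin, M.~Shapiro, and D.~Thurston, \emph{Cluster algebras and triangulated surfaces. Part I: Cluster complexes}, Acta Math. \textbf{201} (2008), 83--146.

\bibitem{FZ} S.~Fomin and A.~Zelevinsky, \emph{$Y$-systems and generalized associahedra}, Ann. of Math. (2) \textbf{158} (2003), 977--1018.

\bibitem{HLT} C.~Hohlweg, C.~Lange, and H.~Thomas, \emph{Permutahedra and generalized associahedra}, Adv. Math. \textbf{226} (2011), 608--640.

\bibitem{Kal} G.~Kalai, \emph{A simple way to tell a simple polytope from its graph}, J. Combin. Theory Ser. A \textbf{49} (1988), 381--383.

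\bibitem{Pos} A.~Postnikov, \emph{Permutohedra, associahedra, and beyond}, Int. Math. Res. Not. IMRN (2009), no.~6, 1026--1106.

\bibitem{RS} N.~Reading and S.~Stella, \emph{An affine almost positive roots model}, J. Comb. Algebra \textbf{4} (2020), 1--59.

\bibitem{STW} C.~Stump, H.~Thomas, and N.~Williams, \emph{Cataland: Why the Fuss?}, arXiv:1503.00710.

\end{thebibliography}

\end{document}
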